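\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\nt}{{\sim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Well-Founded Semantics is the Only\\ Minimum Model Semantics for
Negation-as-Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rondogiannis and Wadge constructed a chain of truth values and an ordering of
interpretations under which every logic program with negation has a minimum
model, and they showed that this model collapses to the well-founded one. We prove
the converse. Take any lattice of truth values and any order-reversing negation.
Take any program-independent ordering that extends the pointwise one, ignores the
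names of atoms, and ignores the atoms on which two interpretations agree. If every
program has a minimum model, then that model is the image of the infinite-valued
model under a fixed homomorphism. In particular, the well-founded semantics is the
only semantics of this kind that is correct on locally stratified programs. We also
determine exactly which truth domains admit such an ordering. For programs with
arbitrary non-monotonic connectives, we show that the minimum model never depends
on the ordering, and that a finite logic has a minimum model semantics if and only
if its connectives satisfy a stratification condition. Finally, we prove that no
such semantics over a chain of truth values extends to disjunctive programs in
agreement with their perfect models.
\end{abstract}

\section{Introduction}
A logic program without negation has a least model, and that model is what the
program computes~\cite{vEK76}. Once negation-as-failure is allowed in clause
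bodies, least models disappear, and one has to choose among many proposed
semantics~\cite{AB94,Fit02}. When a single intended model is wanted, the usual
choice is the well-founded one~\cite{vGRS91}.

Rondogiannis and Wadge~\cite{RW05} gave this choice a logical justification. In
their infinite-valued logic, the well-founded model can be read off from the
minimum model of the program, just as in the negation-free case. However, their
truth values and their ordering are patterned on the stages of the well-founded
construction. For all that their theorem says, a rival semantics could be the
minimum model semantics of another logic under another ordering. The rival would
then have the same credentials, and the choice would be as open as before.

We show that there is no such rival. We consider all lattices of truth values and
all orderings of interpretations that satisfy three conditions. The conditions
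mention neither programs nor negation, and they hold both for set inclusion and
for the ordering of~\cite{RW05}. We call these orderings {\em uniform}. Our results
are the following:
\begin{itemize}
\item If every normal program has a minimum model under a uniform ordering, then
      the minimum model is a homomorphic image of the infinite-valued one
      (Theorem~\ref{main}). The lattice need not be linear, distributive or
      complete. If the semantics treats locally stratified programs correctly,
      then it is the well-founded semantics, and the lattice contains an
      uncountable well-ordered chain (Corollary~\ref{wfs}). We give a necessary
      and sufficient condition on the truth domain for such an ordering to exist
      (Theorem~\ref{exists}).

\item For programs with arbitrary connectives, we prove that the minimum model is
      determined by the logic alone: it is the unique grounded model of the
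      program (Theorem~\ref{general}). A finite logic has a minimum model
      semantics exactly when its connectives are stratified, in a sense that can
      be tested in polynomial time (Theorem~\ref{finite}). For finite logics this
      provides a converse to the non-monotonic fixed point theory of \'Esik and
      Rondogiannis~\cite{ER15}.

\item We exhibit a stratified disjunctive program with eight clauses that has an
      unintended minimal model under every uniform ordering that works for normal
      programs over a chain (Theorem~\ref{disj}).
\end{itemize}
Section~\ref{problem} states the question and reviews earlier work, and
Section~\ref{idea} explains the argument informally. Section~\ref{defs} defines
uniform orderings and Section~\ref{props} derives their basic consequences.
Sections~\ref{unique} and~\ref{construct} treat uniqueness and existence for
normal programs, and Sections~\ref{conn} and~\ref{fin} treat arbitrary
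connectives. Section~\ref{disjunction} is about disjunction.
Section~\ref{discussion} discusses what the results say about infinitesimal truth
values, and what remains open.

\section{The Problem of Choosing a Semantics}\label{problem}

\subsection{The Problem}
The truth domain of~\cite{RW05}, which we denote by $W$, is the complete chain
\[
F_0<F_1<\cdots<F_\alpha<\cdots<0<\cdots<T_\alpha<\cdots<T_1<T_0,
\]
where $\alpha$ ranges over the countable ordinals. Negation is given by
$\nt F_\alpha=T_{\alpha+1}$, $\nt T_\alpha=F_{\alpha+1}$ and $\nt 0=0$. The value
of a body is the minimum of the values of its literals, and a clause is satisfied
when its head is at least as true as its body.

Two distinct interpretations $I$ and $J$ are compared at the first $\alpha$ at which
they differ in their sets of $F_\alpha$-atoms or of $T_\alpha$-atoms. One puts
$I\sqsubseteq_\infty J$ if every $F_\alpha$-atom of $J$ is an $F_\alpha$-atom of
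$I$ and every $T_\alpha$-atom of $I$ is a $T_\alpha$-atom of $J$. One also puts
$I\sqsubseteq_\infty I$. We shall use the following result. It is proved
in~\cite[Theorems 7.4 and 7.6]{RW05}, and is stated for arbitrary countable
propositional programs in~\cite[Section 2]{ER15}.

\begin{theorem}[Rondogiannis and Wadge]\label{rw}
Every countable propositional normal program $P$ has a
$\sqsubseteq_\infty$-minimum model $W_P$ over $W$. Replacing every $T_\alpha$ by
True and every $F_\alpha$ by False turns $W_P$ into the well-founded model of $P$.
\end{theorem}

Which other semantics can be obtained by changing $W$, $\nt$ and
$\sqsubseteq_\infty$? Some restriction on the ordering is needed for this question
to be meaningful, because minimum models can be produced cheaply even in classical
logic. If interpretations are ordered by reverse inclusion, the interpretation
that makes everything true is the minimum model of every program. If the atoms are
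listed alphabetically and interpretations are compared lexicographically, every
program again has a minimum model, but its meaning changes when its atoms are
renamed. Two of our three conditions exclude these devices. The third says that a
comparison is not affected by atoms that have the same value on both sides.

\subsection{The Existing Solutions}
The theory that grew out of~\cite{RW05} has been concerned with sufficient
conditions. L\"udecke~\cite{Lud11} extended Theorem~\ref{rw} to arbitrary formulas
in clause bodies. \'Esik and Rondogiannis~\cite{ER15} obtained a least fixed point
theorem for lattices equipped with a well-ordered family of preorders. It has been
applied to higher-order programs~\cite{CER14} and developed further
in~\cite{CCR20}, and \'Esik~\cite{Esi15} represented these lattices as inverse
limits. In this work the division into levels and the lexicographic comparison are
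hypotheses. We do not assume that there are any levels.

A second line of research characterizes semantics by axioms on their behaviour.
Dix~\cite{Dix95} showed that every semantics obeying his principles extends the
well-founded one. Brass and Dix~\cite{BD99} characterized it as the weakest
semantics that is invariant under certain program transformations. These results
leave room for stronger semantics, and Dix, Osorio and Zepeda~\cite{DOZ01} gave
counterexamples to conjectures about the range of possibilities. Equilibrium
logic~\cite{Pea97} and partial equilibrium logic~\cite{COPV07} describe stable and
well-founded models within finite-valued logics. They do so by a selection that
first discards the models that are not total, and so they do not produce a minimum
among all models.

We borrow several ideas. Reducts and stable models come from Gelfond and
Lifschitz~\cite{GL88}; for their lattice-valued versions see~\cite{DMT00,Fit02}.
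Doubling a program in order to separate positive from negative occurrences is a
standard device~\cite{KSS95}. Our grounded models are a clause-by-clause variant
of the grounded fixpoints of Bogaerts, Vennekens and Denecker~\cite{BVD15}. The
conditions on orderings are analogues of the Pareto, anonymity and separability
axioms of social choice theory~\cite{AG77}. The use of unary polynomials on
covering pairs in Section~\ref{fin} is familiar from the theory of finite
algebras~\cite{HM88}.

\section{The Approach through Symmetry}\label{idea}
Let $a$ be a truth value and consider the program:
\[
\begin{array}{lll}
 {\tt q} & \leftarrow & a\\
 {\tt p} & \leftarrow & \nt{\tt q}
\end{array}
\]
Its natural reading gives ${\tt q}$ the value $a$ and ${\tt p}$ the value $\nt a$.
There are other models, in which ${\tt q}$ is raised to some $b>a$ and ${\tt p}$
is lowered to $\nt b$. The ordering has to decide whether this is a good bargain,
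and our conditions seem to give no guidance. Now provide ${\tt q}$ with a twin:
\[
\begin{array}{lll}
 {\tt q}  & \leftarrow & a\\
 {\tt q}' & \leftarrow & a\\
 {\tt p}  & \leftarrow & \nt{\tt q},\ \nt{\tt q}'
\end{array}
\]
Raising one of the twins suffices to lower ${\tt p}$, and raising both is a waste.
But a minimum model cannot raise just one, since the twins differ only in name. So
it raises neither. After the idle twin is removed, we are left with the comparison
$(a,\nt a)\preceq(b,\nt b)$. The mere existence of minimum models has forced a
priority of ${\tt q}$ over ${\tt p}$.

Suppose next that negation exchanges $a$ and $b$. The comparison becomes
$(a,b)\preceq(b,a)$, and renaming the atoms gives the reverse comparison. This is
impossible. The same reasoning applies to whole interpretations, with the
Gelfond--Lifschitz operator in place of $\nt$. It shows that a program cannot have
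two different stable models among the values that programs can define.

Finally, the values obtained by iterating negation from the two extreme values
always form an image of $W$. This image carries $W_P$ to a stable model of $P$. The
minimum model is also stable, so the two coincide.

\section{Truth Domains and Uniform Orderings}\label{defs}
As in~\cite{RW05}, a first-order program is represented by its ground instances.
Programs are therefore propositional and may be infinite.

\begin{definition}
A {\em truth domain} is a lattice $(V,\leq)$ with least element $\bot$ and
greatest element $\top$, together with a function $\nt:V\to V$ such that $u\leq v$
implies $\nt v\leq\nt u$.
\end{definition}

\begin{definition}
A {\em normal program} over a countable set $B$ of atoms is a set of clauses
$p\leftarrow q_1,\ldots,q_m,\nt r_1,\ldots,\nt r_n$ with $m,n\geq0$. An {\em
interpretation} is a function $I:B\to V$. The value $I(\varphi)$ of a body
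$\varphi$ is the meet of the values $I(q_i)$ and $\nt I(r_j)$, and is $\top$ for
the empty body. We call $I$ a {\em model} if $I(p)\geq I(\varphi)$ for every clause
$p\leftarrow\varphi$.
\end{definition}

Sections~\ref{conn} and~\ref{fin} use a richer language:
\begin{definition}
A {\em logic} is a lattice $V$ with $\bot$ and $\top$, together with an arbitrary
set of finitary operations on $V$, called {\em connectives}. A {\em general
program} is a countable set of clauses $p\leftarrow\varphi$, where $\varphi$ is a
term built from atoms, elements of $V$, $\wedge$, $\vee$ and connectives. Models
are defined as before. A {\em polynomial} is a function $V\to V$ defined by such a
term in one atom.
\end{definition}

We apply $\leq$, $\wedge$ and $\vee$ to interpretations pointwise. If $I$ and $K$
interpret disjoint sets of atoms, then $(I,K)$ denotes their union.

\begin{definition}
A {\em uniform ordering} over $V$ consists of a partial order $\preceq$ on $V^B$
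for every countable set $B$, subject to the following conditions:
\begin{enumerate}
\item[(U1)] If $I\leq J$, then $I\preceq J$.
\item[(U2)] If $I,J\in V^B$, $I\preceq J$ and $\pi:A\to B$ is a bijection, then
            $I\circ\pi\preceq J\circ\pi$.
\item[(U3)] If $I,J\in V^B$ and $K\in V^C$ with $B\cap C=\emptyset$, then
            $I\preceq J$ if and only if $(I,K)\preceq(J,K)$.
\end{enumerate}
The ordering is {\em adequate} for a class of programs if every program $P$ in the
class has a model $M_P$ such that $M_P\preceq I$ for all models $I$ of $P$.
\end{definition}

\begin{example}
The pointwise ordering is uniform. Over the two classical values it is set
inclusion, and it is adequate for programs without negation. The ordering
$\sqsubseteq_\infty$ over $W$ is also uniform: (U1) is verified
in~\cite[Section 4]{RW05}, and (U2) and (U3) are immediate from its definition. By
Theorem~\ref{rw} it is adequate for normal programs. The two cheap orderings of
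Section~\ref{problem} violate (U1) and (U2) respectively.
\end{example}

\section{Properties of Minimum Models}\label{props}
In this section $\preceq$ is a uniform ordering that is adequate for a class of
programs. The class may be that of the normal programs or that of the general
programs. We only use the fact that atoms can be renamed and bodies can be
conjoined. For a set $B$ of atoms, $B'=\{p':p\in B\}$ is a disjoint copy of $B$,
and we write an interpretation of $B\cup B'$ as a pair of interpretations of $B$.

\begin{lemma}\label{sym}
Let $P$ be a program over $B$ and let $\pi$ be a permutation of $B$.
\begin{enumerate}
\item If $\pi$ has finite order and $I\preceq I\circ\pi$, then $I=I\circ\pi$.
\item If $I\mapsto I\circ\pi$ maps the set of models of $P$ onto itself, then
      $M_P\circ\pi=M_P$.
\item Let $D$ be a program over $B\cup B'$. Suppose that $(I,J)$ is a model of $D$
      exactly when $(J,I)$ is, and that $(I,I)$ is a model of $D$ exactly when $I$
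      is a model of $P$. Then $M_D=(M_P,M_P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\pi^k$ is the identity, then (U2) gives
$I\preceq I\circ\pi\preceq\cdots\preceq I\circ\pi^k=I$, which proves part~1. In
part~2, the model $M_P\circ\pi$ is again a minimum by (U2). In part~3, part~2 shows
that $M_D=(X,X)$ for some model $X$ of $P$. By (U2) and (U3) we have
$(M_P,M_P)\preceq(X,M_P)\preceq(X,X)$. Since $(M_P,M_P)$ is a model of $D$, it
equals $M_D$.
\end{proof}

The next lemma is the argument with the twins. It says that the value of an atom
is never changed for the sake of the atoms that depend on it.

\begin{lemma}\label{rel}
Let $P$ be a program over a disjoint union $A\cup C$. Suppose that the clauses with
heads in $A$ mention only atoms of $A$, and let $Q$ be the program over $A$ that
they form. Then $M_P$ agrees with $M_Q$ on $A$. Moreover, if there is a pointwise
least $K_0$ such that $(M_Q,K_0)$ is a model of $P$, then $M_P=(M_Q,K_0)$.
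\end{lemma}
\begin{proof}
For a body $\varphi$, let $\varphi'$ result from replacing each atom of $A$ by its
copy in $A'$. Let $D$ be the program over $A\cup A'\cup C$ that consists of $Q$, the
copy of $Q$ on $A'$, and the clauses $p\leftarrow\varphi\wedge\varphi'$ for all
clauses $p\leftarrow\varphi$ of $P$ with $p\in C$. Dropping a conjunct can only
raise the value of a body. Hence:
\begin{equation}\label{twin}
\text{if $(I,K)$ is a model of $P$, then $(I,M_Q,K)$ is a model of $D$.}
\end{equation}
By Lemma~\ref{sym}(2), $M_D$ has the form $(X,X,Y)$. Then $(X,Y)$ is a model of
$P$, and so $(X,M_Q,Y)$ is a model of $D$ by~(\ref{twin}). Since $X$ is a model of
$Q$, we have $M_Q\preceq X$, and therefore $(X,M_Q,Y)\preceq(X,X,Y)$. The
right-hand side is the minimum model of $D$, so $X=M_Q$.

Now let $(I,K)$ be any model of $P$. By~(\ref{twin}) we have
$(M_Q,M_Q,Y)\preceq(I,M_Q,K)$, and (U3) gives $(M_Q,Y)\preceq(I,K)$. Thus
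$M_P=(M_Q,Y)$. If $K_0$ exists, then $(M_Q,K_0)\leq M_P$, and equality follows
from (U1).
\end{proof}

\begin{definition}
A model $M$ of $P$ is {\em grounded} if $M$ is the only interpretation $J\leq M$
such that $J(p)\geq J(\varphi)\wedge M(\varphi)$ for every clause
$p\leftarrow\varphi$ of $P$.
\end{definition}

\begin{lemma}\label{grounded}
The minimum model of every program is grounded.
\end{lemma}
\begin{proof}
Let $M=M_P$, and let $\varphi'$ denote the copy on $B'$ of a body $\varphi$. For
each clause $p\leftarrow\varphi$ of $P$, let $D$ contain the clauses
$p\leftarrow\varphi\wedge\varphi'$ and $p'\leftarrow\varphi\wedge\varphi'$. By
Lemma~\ref{sym}(3), $M_D=(M,M)$. If $J$ is as in the definition, then $(J,M)$ is a
model of $D$ and $(J,M)\leq(M,M)$. By (U1), $J=M$.
\end{proof}

\section{The Uniqueness Theorem}\label{unique}
We now consider normal programs over a truth domain $V$. In Lemmas~\ref{const}
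and~\ref{stable} we assume that $\preceq$ is a uniform ordering that is adequate for
them. Normal programs have no constants for truth values, and our first task is to
simulate such constants. Call a value {\em definable} if it equals $M_Q(q)$ for
some normal program $Q$ and some atom $q$. Call an interpretation definable if all
its values are.

\begin{lemma}\label{const}
Allow definable values to occur as conjuncts in clause bodies.
\begin{enumerate}
\item Every program of this kind has a minimum model, which is definable. Hence
      the lemmas of Section~\ref{props} apply to these programs.
\item If such a program has no negated atoms, then its minimum model is its
      pointwise least model.
\item The definable values include $\bot$ and $\top$ and are closed under $\wedge$
      and $\nt$. Every countable set of definable values has a join in $V$, and
      this join is definable.
\end{enumerate}
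\end{lemma}
\begin{proof}
Let $P$ contain the constants $c_i=M_{Q_i}(q_i)$. By (U2) we may assume that $P$ and
the programs $Q_i$ have pairwise disjoint sets of atoms. Let $Q$ be the union of
the $Q_i$. Let $P^+$ consist of $Q$ and of $P$ with each $c_i$ replaced by $q_i$.
By Lemma~\ref{rel}, $M_Q(q_i)=c_i$ for all $i$, and $M_{P^+}=(M_Q,Y)$ for some $Y$.
An interpretation $K$ is a model of $P$ exactly when $(M_Q,K)$ is a model of $P^+$.
By (U3), $Y$ is the minimum model of $P$. This proves part~1.

The models of a program without negated atoms are closed under $\wedge$. If $K$ is
such a model, then $M_P\wedge K$ is a model and $M_P\wedge K\preceq M_P$ by (U1).
Hence $M_P\leq K$, which proves part~2.

For part~3, apply part~2 to the programs $\{p\leftarrow\}$, $\{p\leftarrow c,d\}$
and $\{p\leftarrow c:c\in S\}$, where $S$ is countable and possibly empty. Their
least models give $\top$, $c\wedge d$ and $\bigvee S$. By Lemma~\ref{rel}, the
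minimum model of $\{q\leftarrow c,\ p\leftarrow\nt q\}$ gives $p$ the value
$\nt c$.
\end{proof}

\begin{definition}
The {\em reduct} $P^I$ is obtained from $P$ by replacing every literal $\nt r$ by
the constant $\nt I(r)$. An interpretation $I$ is {\em stable} for $P$ if it is the
pointwise least model of $P^I$.
\end{definition}

Since negation reverses the order, $I\leq J$ implies that every model of $P^I$ is a
model of $P^J$.

\begin{lemma}\label{stable}
For every normal program $P$, the minimum model $M_P$ is stable, and it is the only
definable stable interpretation of $P$.
\end{lemma}
\begin{proof}
Put $M=M_P$. By Lemma~\ref{const}, the reduct $P^M$ has a least model $J$. Since $M$
is a model of $P^M$, we have $J\leq M$. For a clause $p\leftarrow\varphi$ with body
$q_1,\ldots,q_m,\nt r_1,\ldots,\nt r_n$ we have
\[
J(p)\ \geq\ \bigwedge_i J(q_i)\wedge\bigwedge_j\nt M(r_j)\ \geq\
J(\varphi)\wedge M(\varphi).
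\]
By Lemma~\ref{grounded}, $J=M$. Thus $M$ is stable.

Let $N$ be definable and stable. Then $L=M\wedge N$ is definable, and so $P^L$ has a
least model $K$. As $L\leq M$ and $L\leq N$, the interpretation $K$ is a model of
$P^M$ and of $P^N$. Hence $K\geq M$ and $K\geq N$. It follows that $M$ and $N$ are
models of $P^K$, and therefore so is their meet $L$.

Let $D$ be the program over $B\cup B'$ that contains, for each clause of $P$, the
two clauses
\begin{align}
p &\leftarrow q_1,\ldots,q_m,\nt r_1',\ldots,\nt r_n', \notag\\
p' &\leftarrow q_1',\ldots,q_m',\nt r_1,\ldots,\nt r_n. \label{half}
\end{align}
A pair $(X,Y)$ is a model of $D$ exactly when $X$ is a model of $P^Y$ and $Y$ is a
model of $P^X$. In particular $(L,K)$ is a model of $D$. By Lemma~\ref{sym}(3) we get
$(M,M)\preceq(L,K)$.

Now let $E$ consist of the clauses~(\ref{half}) and the clauses $p\leftarrow L(p)$
for $p\in B$. By Lemma~\ref{rel}, $M_E=(L,K)$. Since $(M,M)$ is a model of $E$, we
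get $(L,K)\preceq(M,M)$. Therefore $L=K=M$. Finally $L\leq N\leq K$, so $N=M$.
\end{proof}

We next locate an image of $W$ inside $V$. The following definition and the two
lemmas after it do not refer to any ordering over $V$.

\begin{definition}
The {\em ladder} of $V$ consists of the following values, where $\alpha$ is a
countable ordinal and $\lambda$ is a countable limit ordinal:
\[
\begin{array}{lll}
f_0=\bot,\qquad & f_{\alpha+1}=\nt t_\alpha,\qquad &
 f_\lambda=\bigvee_{\alpha<\lambda}f_\alpha,\\[2pt]
t_0=\top, & t_{\alpha+1}=\nt f_\alpha, & t_\lambda=\nt f_\lambda.
\end{array}
\]
The ladder {\em exists} if all these joins exist. In that case, for any $z\in V$ with
$\nt z=z$, we define $h_z:W\to V$ by $h_z(F_\alpha)=f_\alpha$,
$h_z(T_\alpha)=t_\alpha$ and $h_z(0)=z$.
\end{definition}

\begin{lemma}\label{hom}
The map $h_z$ is monotonic and preserves $\nt$, finite meets and countable joins.
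\end{lemma}
\begin{proof}
Negation is preserved by definition. An induction on $\alpha$ that uses $\nt z=z$
gives $f_\alpha\leq z\leq t_\alpha$. We prove by induction on $\beta$ that
$f_\alpha\leq f_\beta$ and $t_\beta\leq t_\alpha$ for all $\alpha<\beta$.

If $\beta$ is a limit, the first inequality is clear, and
$t_\beta=\nt f_\beta\leq\nt f_\alpha=t_{\alpha+1}\leq t_\alpha$. If
$\beta=\gamma+1$, it suffices to treat $\alpha=\gamma$. The case $\gamma=0$ is
trivial. If $\gamma=\delta+1$, apply $\nt$ to the inequalities
$t_\gamma\leq t_\delta$ and $f_\delta\leq f_\gamma$. If $\gamma$ is a limit, then
$t_{\gamma+1}=t_\gamma$, and
$f_{\gamma+1}=\nt t_\gamma\geq\nt t_\delta=f_{\delta+1}\geq f_\delta$ for all
$\delta<\gamma$, whence $f_{\gamma+1}\geq f_\gamma$.

Thus $h_z$ is monotonic. Since $W$ is a chain and $h_z(T_0)=\top$, finite meets are
preserved. A countable subset of $W$ is empty, or has a greatest element, or is
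cofinal in $\{F_\alpha:\alpha<\lambda\}$ for a countable limit ordinal $\lambda$. In
each case its join is preserved.
\end{proof}

Define the {\em supports} of an atom inductively. If
$p\leftarrow q_1,\ldots,q_m,\nt r_1,\ldots,\nt r_n$ is a clause of $P$ and each
$S_i$ is a support of $q_i$, then $S_1\cup\cdots\cup S_m\cup\{r_1,\ldots,r_n\}$ is a
support of $p$. Supports are finite sets of atoms, so there are countably many of
them. By induction on this definition, every model $K$ of $P^I$ satisfies
\begin{equation}\label{supp}
K(p)\ \geq\ \bigwedge_{r\in S}\nt I(r)\qquad\text{for every support $S$ of $p$.}
\end{equation}

\begin{lemma}\label{image}
The interpretation $N=h_z\circ W_P$ is a stable model of $P$ over $V$, and
\begin{equation}\label{formula}
N(p)\ =\ \bigvee\Bigl\{\ \bigwedge_{r\in S}\nt N(r)\ :\
\text{$S$ is a support of $p$}\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
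First work over $W$. In a complete chain, finite meets distribute over arbitrary
joins. Hence the right-hand side of~(\ref{formula}), with $W_P$ in place of $N$,
defines a model of the reduct $P^{W_P}$. By~(\ref{supp}) it is the least model. By
Lemma~\ref{stable}, applied to $W$ and $\sqsubseteq_\infty$, this least model is
$W_P$. So~(\ref{formula}) holds for $W_P$, and by Lemma~\ref{hom} it holds for $N$.

Lemma~\ref{hom} also shows that $N$ is a model of $P$, and hence of $P^N$.
By~(\ref{supp}) and~(\ref{formula}), it lies below every model of $P^N$.
\end{proof}

We can now prove the main theorem of the paper.

\begin{theorem}\label{main}
Let $V$ be a truth domain, and let $\preceq$ be a uniform ordering over $V$ that is
adequate for normal programs. Then the ladder of $V$ exists, and there is a value
$z=\nt z$ such that
\[
M_P=h_z\circ W_P\qquad\text{for every normal program $P$.}
\]
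Moreover, if $\nt\nt f_\alpha=f_\alpha$, then $\nt f_\alpha=f_\alpha$.
\end{theorem}
\begin{proof}
By Lemma~\ref{const}(3), the ladder exists and consists of definable values. Let
$z$ be the value of $p$ in the minimum model of $\{p\leftarrow\nt p\}$. That model is
stable, so $z=\nt z$. For every $P$, the interpretation $h_z\circ W_P$ is definable,
and it is stable by Lemma~\ref{image}. By Lemma~\ref{stable} it equals $M_P$.

If $\nt\nt f_\alpha=f_\alpha$, then $(f_\alpha,\nt f_\alpha)$ and
$(\nt f_\alpha,f_\alpha)$ are definable stable interpretations of
$\{p\leftarrow\nt q,\ q\leftarrow\nt p\}$. By Lemma~\ref{stable} they are equal.
\end{proof}

Thus the only thing that a truth domain can do to the infinite-valued semantics is
to identify some of its values. If the ladder reaches $z$, the well-founded
construction is cut off at that stage. To rule this out, it suffices to require the
agreed answer on locally stratified programs, namely the perfect
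model~\cite{Prz88}. Call a function
$\rho:V\to\{\mathit{False},0,\mathit{True}\}$ a {\em reading} if $\rho(\nt v)$ is the
three-valued negation of $\rho(v)$ for every $v$.

\begin{corollary}\label{wfs}
In the situation of Theorem~\ref{main}, let $\rho$ be a reading such that
$\rho\circ M_P$ is the perfect model of every locally stratified program $P$. Then
$\rho\circ M_P$ is the well-founded model of every normal program $P$. Moreover
$f_\alpha<f_{\alpha+2}$ for all countable $\alpha$, so $V$ contains a chain of order
type $\omega_1$.
\end{corollary}
\begin{proof}
Fix a countable ordinal $\beta$. Take atoms $u_\alpha$ and $v_\alpha$ for
$\alpha\leq\beta$, and all clauses over these atoms of the forms
\[
v_0\leftarrow,\qquad u_{\alpha+1}\leftarrow\nt v_\alpha,\qquad
v_{\alpha+1}\leftarrow\nt u_\alpha,\qquad
u_\lambda\leftarrow u_\alpha,\qquad v_\lambda\leftarrow\nt u_\lambda,
\]
where $\lambda$ is a limit ordinal and, in the fourth form, $\alpha<\lambda$. This
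program is locally stratified. Its perfect model makes every $u_\alpha$ false and
every $v_\alpha$ true. The interpretation $u_\alpha\mapsto f_\alpha$,
$v_\alpha\mapsto t_\alpha$ is definable and stable, so it is the minimum model.
Hence $\rho(f_\beta)=\mathit{False}$ and $\rho(t_\beta)=\mathit{True}$. Also
$\rho(z)=0$, because $z=\nt z$. Thus $\rho\circ h_z$ is the collapsing map of
Theorem~\ref{rw}, and the first claim follows from Theorem~\ref{main}.

Since $\rho(f_\alpha)\neq0$, we have $\nt f_\alpha\neq f_\alpha$. By
Theorem~\ref{main}, $f_{\alpha+2}=\nt\nt f_\alpha$ differs from $f_\alpha$.
\end{proof}

In particular, no truth domain consisting of real numbers in their usual order can
replace $W$. The uniqueness does not, however, depend on infinite programs. When $P$
is finite, so are all the auxiliary programs used above, and $W_P$ involves only
finite indices. If minimum models are assumed only for finite programs, the same
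proofs give $M_P=h_z\circ W_P$ for finite $P$. Correctness on finite stratified
programs then forces the well-founded semantics on all finite programs.

\section{Construction of an Adequate Ordering}\label{construct}
The necessary conditions found in Theorem~\ref{main} are also sufficient.

\begin{theorem}\label{exists}
A truth domain has a uniform ordering that is adequate for normal programs if and
only if:
\begin{enumerate}
\item its ladder exists,
\item its negation has a fixed point, and
\item $\nt\nt f_\alpha=f_\alpha$ implies $\nt f_\alpha=f_\alpha$, for every
      countable $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only sufficiency remains to be proved. Choose $z=\nt z$ and let $C=h_z(W)$. This is
a chain, and it is closed under $\nt$. We assign a {\em rank} to every $c\in C$.
\begin{itemize}
\item If $c\geq z$, its rank is the least $\alpha$ with $t_\alpha=c$, or $\omega_1$
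      if there is no such $\alpha$.
\item If $c<z$, its rank is the greatest $\alpha$ with $f_\alpha=c$.
\end{itemize}
The latter exists. Indeed, $f_\alpha=f_{\alpha+2}$ implies $\nt f_\alpha=f_\alpha$
by condition~3, and then $f_\alpha\leq z\leq\nt f_\alpha$ gives $f_\alpha=z$. So a
value below $z$ occurs at most twice in the ladder. Say that $e$ {\em precedes} $c$
if it has smaller rank, or has the same rank and $e>c$. At most two values have any
given rank, so this is a well-ordering of $C$. We claim:
\begin{equation}\label{prior}
\begin{array}{l}
\text{if $c,d\in C$ and $\nt d>c$, then there is an $e\in C$ that precedes $c$}\\
\text{and satisfies $e\geq d$ and $\nt e>c$.}
\end{array}
\end{equation}
Suppose first that $c<z$ has rank $\alpha$, so that $f_{\alpha+1}>c$. Take
$e=\max(d,t_\alpha)$. Then $e=t_\beta$ for some $\beta\leq\alpha$, so $e$ precedes
$c$. Also $\nt e=\min(\nt d,f_{\alpha+1})>c$. Suppose next that $c\geq z$. Then
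$\nt d>z$, so $d<z$. If $d$ has rank $\beta$, then $t_{\beta+1}=\nt d>c$, and so the
rank of $c$ exceeds $\beta+1$. We may therefore take $e=d$. This
proves~(\ref{prior}).

For an interpretation $I$ and $c\in C$, put $I_c=\{p:I(p)\leq c\}$. Define
$I\preceq J$ to mean that one of the following holds:
\begin{itemize}
\item there is a $c$ with $I_c\neq J_c$, and $I_c\supset J_c$ for the first such $c$;
\item $I_c=J_c$ for all $c$, and $I\leq J$.
\end{itemize}
This is a lexicographic combination of partial orders, and hence a partial order.
Condition (U1) holds because $I\leq J$ implies $I_c\supseteq J_c$. Conditions (U2)
and (U3) are clear.

Let $N=h_z\circ W_P$, which is a model of $P$ by Lemma~\ref{image}, and let $J$ be
any model of $P$. Suppose that $J_e=N_e$ for all $e$ preceding $c$. We show that
$J_c\subseteq N_c$. Let $p\notin N_c$, so that $N(p)>c$. By~(\ref{formula}), some
support $S$ of $p$ has $\nt N(r)>c$ for all $r\in S$. For each $r\in S$,
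apply~(\ref{prior}) to $d=N(r)$ and call the resulting value $e_r$. Then
$r\in N_{e_r}=J_{e_r}$, and hence $\nt J(r)\geq\nt e_r$. Since $J$ is a model of
$P^J$, inequality~(\ref{supp}) gives
\[
J(p)\ \geq\ \bigwedge_{r\in S}\nt e_r\ >\ c.
\]
The last inequality is strict because $S$ is finite, $C$ is a chain and $c<\top$.
Thus $p\notin J_c$.

It follows that $N\preceq J$ whenever some $J_c$ differs from $N_c$. If there is no
such $c$, then $J\leq N$, as one sees by taking $c=N(p)$ for each $p$. In that case
$J$ is a model of $P^N$, and the stability of $N$ gives $J=N$.
\end{proof}

\begin{example}\label{discount}
Classical logic, Kleene's three-valued logic under the truth order, and $[0,1]$ with
$\nt x=1-x$ all violate condition~3 at $\alpha=0$. None of them has a minimum model
semantics. The interval $[-1,1]$ with $\nt x=-x/2$ satisfies all three conditions.
Here $f_n=-2^{-n}$, $t_n=2^{-n}$ and $f_\omega=0$. Its minimum model semantics
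performs the first $\omega$ stages of the well-founded construction and gives the
value $0$ to all remaining atoms.
\end{example}

\section{Arbitrary Connectives}\label{conn}
We turn to general programs over a logic $V$. The connectives need not be monotonic,
antimonotonic or continuous in any argument. Even so, the ordering has no influence
on the meaning of programs.

\begin{theorem}\label{general}
Let $\preceq$ be a uniform ordering that is adequate for the general programs over a
logic $V$. Then every program $P$ has exactly one grounded model, namely $M_P$. In
particular, any two adequate uniform orderings give the same minimum models.
\end{theorem}
\begin{proof}
The model $M=M_P$ is grounded by Lemma~\ref{grounded}. Let $N$ be any grounded model
of $P$, and put $L=M\wedge N$ and $U=M\vee N$. Take new atoms $x_p$ and $y_p$ for
$p\in B$, and write their interpretations as pairs $(X,Y)$. For a body $\varphi$,
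obtain $\varphi^*$ by replacing each atom $q$ by the term
\[
(x_q\wedge M(q))\vee(y_q\wedge N(q)).
\]
The value of $\varphi^*$ under $(X,Y)$ is $Z(\varphi)$, where
$Z=(X\wedge M)\vee(Y\wedge N)$.

Let $P_0$ consist of the clauses $x_p\leftarrow L(p)$ and $y_p\leftarrow M(p)$ for
$p\in B$, and put
\begin{align*}
P_1&=P_0\cup\{x_p\leftarrow\varphi^*\wedge M(\varphi)\ :\
 (p\leftarrow\varphi)\in P\},\\
P_2&=P_0\cup\{y_p\leftarrow\varphi^*\wedge N(\varphi)\ :\
 (p\leftarrow\varphi)\in P\}.
\end{align*}
For $(X,Y)=(M,M)$ we have $Z=M$, and for $(X,Y)=(L,U)$ we have $Z=N$. Since $M$ and
$N$ are models of $P$, each of these two pairs is a model of both $P_1$ and $P_2$.

In $P_1$, the clauses for the atoms $y_p$ form a subprogram with minimum model $M$.
Let $(X,M)$ be a model of $P_1$. Then $X\geq L$, so $Z=X\wedge M$, and
$Z(p)\geq Z(\varphi)\wedge M(\varphi)$ for every clause of $P$. Since $M$ is
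grounded, $Z=M$, that is, $X\geq M$. By Lemma~\ref{rel}, $M_{P_1}=(M,M)$.

In $P_2$, the clauses for the atoms $x_p$ form a subprogram with minimum model $L$.
Let $(L,Y)$ be a model of $P_2$. Then $Y\geq M$, so $Z=Y\wedge N$, and
$Z(p)\geq Z(\varphi)\wedge N(\varphi)$ for every clause of $P$. Since $N$ is
grounded, $Y\geq N$, and hence $Y\geq U$. By Lemma~\ref{rel}, $M_{P_2}=(L,U)$.

Consequently $(M,M)\preceq(L,U)\preceq(M,M)$. So $L=U$, and $N=M$.
\end{proof}

This theorem has a well-founded reading in the setting of weighted and fuzzy
programs. Suppose that $V$ is complete and that the bodies of $P$ apply monotonic
connectives to atoms and negated atoms, where negation is order-reversing. Let
$\Gamma(I)$ be the least model of the reduct $P^I$. The {\em well-founded fixpoint}
of $P$~\cite{DMT00,Fit02} is the pair $(L,U)$, where $L$ is the least fixed point of
$\Gamma\circ\Gamma$ and $U=\Gamma(L)$. It satisfies $L\leq U$ and $\Gamma(U)=L$.

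\begin{corollary}\label{aft}
In this setting, if the logic has an adequate uniform ordering, then $L=U=M_P$.
\end{corollary}
\begin{proof}
Take the clauses $p\leftarrow L(p)$ for $p\in B$, together with a copy of $P$ in which
all heads and all unnegated atoms are primed. By Lemma~\ref{rel}, the minimum model
of this program is $(L,U)$. The pair $(U,L)$ is also a model, so Lemma~\ref{sym}(1)
gives $L=U$. Thus $L$ is the least model of $P^L$, and in particular a model of $P$.

If $J\leq L$, then $J(\varphi)$ and $L(\varphi)$ are both at least the value under
$J$ of the corresponding body of $P^L$. So any $J$ as in the definition of
groundedness is a model of $P^L$, and equals $L$. Hence $L$ is grounded, and
Theorem~\ref{general} applies.
\end{proof}

Although the ordering is not unique, some of its comparisons are forced:
\begin{lemma}\label{inf}
Let $\preceq$ be a uniform ordering that is adequate for general programs. For all
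$a\leq b$ and all polynomials $g_1,\ldots,g_n$,
\[
(a,g_1(a),\ldots,g_n(a))\ \preceq\ (b,g_1(b),\ldots,g_n(b)).
\]
\end{lemma}
\begin{proof}
Consider the program with the clauses $x\leftarrow a$ and $y_i\leftarrow g_i(x)$. By
Lemma~\ref{rel}, its minimum model is the left-hand side. The right-hand side is a
model.
\end{proof}

\begin{corollary}\label{real}
Let $V=[0,1]$, and suppose that the connectives include the shifts
$x\mapsto\min(1,x+r)$ and $x\mapsto\max(0,x-r)$ for all $r\geq0$. Then there is a
uniform ordering adequate for general programs if and only if all connectives are
monotonic.
\end{corollary}
\begin{proof}
If all connectives are monotonic, the pointwise ordering is adequate by the
Knaster--Tarski theorem~\cite{Tar55}. Otherwise, by varying one argument of a
connective, we find a polynomial $g$ and values $a<b$ with $g(a)>g(b)$. Choose $n$ so
large that $\varepsilon=(b-a)/n\leq g(a)-g(b)$. For $1\leq i\leq n$, the function
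\[
g_i(x)=a+(i-1)\varepsilon+\min\bigl(\varepsilon,\max(0,g(x)-g(b))\bigr)
\]
is a polynomial with $g_i(a)=a+i\varepsilon$ and $g_i(b)=a+(i-1)\varepsilon$. For an
adequate ordering, Lemma~\ref{inf} would give
\[
(a,\ a+\varepsilon,\ \ldots,\ b)\ \preceq\ (b,\ a,\ \ldots,\ b-\varepsilon).
\]
The right-hand side is a cyclic permutation of the left-hand side. This contradicts
Lemma~\ref{sym}(1).
\end{proof}

\section{A Stratification Theorem for Finite Logics}\label{fin}
For finite logics we can say exactly when minimum models exist. The criterion is the
familiar prohibition of cycles through negation, applied to the truth values instead
of the program.

\begin{definition}
A {\em step} of a finite logic $V$ is a pair $a<b$ with no value strictly between $a$
and $b$. For steps $s=(a,b)$ and $s'=(c,d)$, write $s\to^+s'$ if some polynomial maps
$a$ to $c$ and $b$ to $d$. Write $s\to^-s'$ if some polynomial maps $a$ to $d$ and
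$b$ to $c$. The logic is {\em stratified} if there is a function $\sigma$ from steps
to natural numbers such that $s\to^+s'$ implies $\sigma(s)\leq\sigma(s')$, and
$s\to^-s'$ implies $\sigma(s)<\sigma(s')$.
\end{definition}

\begin{definition}
A {\em seesaw} consists of values $a<b$ and $c<d$ and polynomials $f$ and $g$ with
$f(a)=d$, $f(b)=c$, $g(c)=b$ and $g(d)=a$.
\end{definition}

A seesaw is the many-valued form of the example in~\cite[Section 2.1]{RW05}, where
the clauses ${\tt works}\leftarrow\nt{\tt tired}$ and
${\tt tired}\leftarrow\nt{\tt works}$ have the same classical models. That example
turns out to be the only obstruction.

\begin{theorem}\label{finite}
For a finite logic $V$, the following are equivalent:
\begin{enumerate}
\item Some uniform ordering is adequate for the general programs over $V$.
\item There is no seesaw in $V$.
\item $V$ is stratified.
\end{enumerate}
\end{theorem}
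\begin{proof}
{\em 1 implies 2.} Given a seesaw, Lemma~\ref{inf} for $f$ gives $(a,d)\preceq(b,c)$.
The same lemma for $g$, with the two coordinates exchanged, gives
$(b,c)\preceq(a,d)$. This contradicts $a<b$.

\medskip
{\em 2 implies 3.} Consecutive arcs between steps can be composed, and their signs
multiply. Suppose that an arc $s\to^-s'$ lies on a cycle. Composing the rest of the
cycle gives $s'\to^-s$ or $s'\to^+s$. In the first case $s$ and $s'$ form a seesaw.
In the second case $s\to^-s$, so $s$ forms a seesaw with itself. Hence no cycle
contains a negative arc. We may then take $\sigma(s)$ to be the greatest number of
negative arcs on a path that ends in $s$.

\medskip
{\em 3 implies 1.} Let $\equiv_k$ be the equivalence relation on $V$ generated by the
steps $s$ with $\sigma(s)\geq k$. Then $\equiv_0$ relates all values,
$\equiv_{k+1}$ is contained in $\equiv_k$, and $\equiv_m$ is equality for some $m$.
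For a step $s'=(c,d)$, the polynomial $\pi_{s'}(x)=(x\vee c)\wedge d$ takes only the
values $c$ and $d$.

Let $s=(a,b)$ be a step with $\sigma(s)\geq k$ and let $f$ be a polynomial. Put
$u=f(a)$ and $v=f(b)$. If a step $s'$ lies between $u\wedge v$ and $u$, then the
polynomial $\pi_{s'}(f(x)\wedge u)$ shows that $s\to^-s'$. If $s'$ lies between
$u\wedge v$ and $v$, then $\pi_{s'}(f(x)\wedge v)$ shows that $s\to^+s'$. Following
maximal chains in these two intervals, we obtain
\begin{equation}\label{step}
f(a)\ \equiv_{k+1}\ f(a)\wedge f(b)\ \equiv_k\ f(b).
\end{equation}
Thus every polynomial preserves $\equiv_k$. So $\equiv_k$ is a congruence for the
lattice operations and the connectives, and its classes are intervals of $V$.

Conversely, let $s'=(c,d)$ be a step with $c\equiv_kd$. There is a path from $c$ to
$d$ along steps of stratum at least $k$, and $\pi_{s'}$ changes its value on one of
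these steps. That step has an arc to $s'$, so $\sigma(s')\geq k$.

Write $u\leq_kv$ if $u\equiv_{k+1}u\wedge v$. This is the order of the quotient
lattice $V/{\equiv_{k+1}}$. Suppose that $u\equiv_kv$ and $u\leq_kv$, and let $f$ be a
polynomial. Then $f(u)\equiv_{k+1}f(u\wedge v)$. A maximal chain from $u\wedge v$ to
$v$ stays within one class of $\equiv_k$, so all its steps have stratum at least $k$.
Applying~(\ref{step}) to each of them gives $f(u)\leq_kf(v)$.

Extend $\equiv_k$ and $\leq_k$ to interpretations pointwise, and put
\[
T_P(I)(p)=\bigvee\{I(\varphi):(p\leftarrow\varphi)\in P\}.
\]
If $I\equiv_kJ$, then $I(\varphi)\equiv_kJ(\varphi)$ for every body $\varphi$. If also
$I\leq_kJ$, then $I(\varphi)\leq_kJ(\varphi)$, as one sees by changing one atom at a
time. Only finitely many different pairs $(I(\varphi),J(\varphi))$ occur, so both
properties carry over to the joins that define $T_P$.

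For $I\neq J$, define $I\preceq J$ if $I\leq_kJ$ for the greatest $k$ with
$I\equiv_kJ$, and put $I\preceq I$. This lexicographic relation is a partial order,
and it clearly satisfies (U1)--(U3).

We find the minimum model by the level-by-level method of~\cite{RW05,ER15}. Let
$C_0=V^B$. Suppose that $C_k$ is a class of $\equiv_k$ that $T_P$ maps into itself.
The quotient $C_k/{\equiv_{k+1}}$ is a product of finite lattices and is therefore
complete, and $T_P$ induces a monotonic map on it. Let $C_{k+1}$ be the least fixed
point of this map. In the end $C_m=\{M\}$ with $T_P(M)=M$, so $M$ is a model.

Let $J\neq M$ be a model, and let $k$ be greatest with $J\in C_k$. Since
$T_P(J)\leq J$, the class of $J$ in $C_k/{\equiv_{k+1}}$ is a pre-fixed point of the
induced map. By the Knaster--Tarski theorem it lies above $C_{k+1}$. Thus $M\leq_kJ$,
and $M\preceq J$.
\end{proof}

The pairs $(f(a),f(b))$, for $f$ a polynomial, form the subalgebra of $V\times V$
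generated by $(a,b)$ and the diagonal. If there are finitely many connectives, given
by their tables, the arcs can therefore be computed in polynomial time. The same is
then true of the test for stratification.

\begin{example}
Identify with $0$ all values of $W$ whose index is at least $n$. The resulting finite
logic is stratified, with stratum $i$ for the step just above $F_i$ and for the step
just below $T_i$. A logic whose connectives are all monotonic is stratified with a
single stratum. Any finite logic with $\bot\neq\top$ that has a connective exchanging
$\bot$ and $\top$ contains a seesaw.
\end{example}

\section{An Impossibility Theorem for Disjunction}\label{disjunction}
Many extensions of the well-founded semantics to disjunctive programs have been
proposed, and they disagree with one another~\cite{KH06}. Cabalar, Pearce,
Rondogiannis and Wadge~\cite{CPRW07} interpreted a disjunctive head as a maximum over
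$W$ and took the minimal models as the meaning of the program. One would like such a
semantics to agree with the perfect models~\cite{Prz88} on stratified programs. We
show that no choice of chain and uniform ordering achieves this.

Let $D$ be the following stratified program:
\[
\begin{array}{lllllll}
{\tt a} & \leftarrow & & \qquad\qquad & {\tt b}_1 & \leftarrow & {\tt s}\\
{\tt e} & \leftarrow & \nt{\tt a} & & {\tt b}_2 & \leftarrow & {\tt s}\\
{\tt s} & \leftarrow & \nt{\tt e} & & {\tt b}_1\vee{\tt d} & \leftarrow & \\
{\tt d} & \leftarrow & \nt{\tt s} & & {\tt b}_2\vee{\tt d} & \leftarrow &
\end{array}
\]
Its only perfect model, which is also its only stable model, is
$\{{\tt a},{\tt s},{\tt b}_1,{\tt b}_2\}$. In particular ${\tt d}$ is false.

\begin{theorem}\label{disj}
Let $V$ be a linearly ordered truth domain, and let $\preceq$ be a uniform ordering
that is adequate for normal programs. Then $D$ has a $\preceq$-minimal model in which
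${\tt d}$ has the value $\top$.
\end{theorem}
\begin{proof}
Let $D_0$ consist of the six normal clauses of $D$. Put
$D_1=D_0\cup\{{\tt d}\leftarrow\}$ and
$D_2=D_0\cup\{{\tt b}_1\leftarrow,\ {\tt b}_2\leftarrow\}$. Since $V$ is a chain, the
models of $D$ are exactly the models of $D_1$ together with those of $D_2$. By
Theorem~\ref{main}, both $M_{D_1}$ and $M_{D_2}$ give $({\tt a},{\tt e},{\tt s})$ the
values $(\top,f_1,t_2)$. They give $({\tt b}_1,{\tt b}_2,{\tt d})$ the values
$(t_2,t_2,\top)$ and $(\top,\top,f_3)$ respectively.

We show that $M_{D_1}$ is a minimal model of $D$. Suppose that a model $J$ of $D$ lies
strictly below it. Then $J$ is not a model of $D_1$, so
$M_{D_2}\preceq J\prec M_{D_1}$. By (U3),
\begin{equation}\label{d1}
(\top,\top,f_3)\prec(t_2,t_2,\top).
\end{equation}
Now apply Lemmas~\ref{rel} and~\ref{const} to the programs
$\{x\leftarrow f_1,\ y_1\leftarrow\nt x,\ y_2\leftarrow\nt x\}$ and
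$\{x\leftarrow t_2,\ y\leftarrow\nt x\}$. Comparing their minimum models with the
models in which $x$ is raised to $t_2$ and to $\top$ respectively, we get
\begin{equation}\label{d2}
(f_1,t_2,t_2)\preceq(t_2,f_3,f_3)\qquad\text{and}\qquad
(t_2,f_3)\preceq(\top,f_1).
\end{equation}
By (U2) and (U3), the comparisons~(\ref{d1}) and~(\ref{d2}) can be applied in turn to
interpretations of four atoms:
\[
(\top,\top,f_3,f_1)\ \prec\ (t_2,t_2,\top,f_1)\ \preceq\ (f_3,f_3,\top,t_2)\
\preceq\ (f_3,f_1,\top,\top).
\]
In the second and third comparisons, the last atom plays the role of $x$. The final
interpretation is a permutation of the initial one and lies strictly above it. This
contradicts Lemma~\ref{sym}(1).
\end{proof}

\section{Discussion}\label{discussion}
Rondogiannis and Wadge suggested that the values $T_\alpha$ and $F_\alpha$ should be
viewed as infinitesimals. They also pointed out a gap in this analogy. An
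infinitesimal stays small when it is multiplied by any integer, and there is no
evident way to multiply a truth value by an integer. Lemma~\ref{inf} supplies the
missing operation: the multiplier is the number of atoms. Raising a single atom
outweighs lowering the $n$ atoms that depend on it, however large $n$ is. This holds
in every logic that has a minimum model semantics.

Corollary~\ref{real} shows that weakening by a finite factor is not a substitute. The
discounted negation of Example~\ref{discount} works as long as the other connectives
are only minimum and maximum. Once differences between truth values can be moved
around by shifts, many small differences add up to a large one, and no adequate
ordering is left.

Our results determine the minimum models, but they do not determine the ordering on
all pairs of interpretations. Nor do they make $h_z$ injective, since neighbouring
values of the ladder may coincide. They concern logics in which conjunction is
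available as a lattice meet and clauses are read as inequalities. The examples of
Section~\ref{problem} show that (U1) and (U2) cannot be dropped, and we do not know
how far (U3) can be weakened.

For arbitrary connectives, uniqueness has been proved for all lattices, but the
criterion for existence only for finite ones. In an infinite logic the absence of
seesaws is not enough. For example, take $[0,1]$ with the shifts and the connective
$x\mapsto(1-x)/2$. Every polynomial $f$ satisfies $f(a)-f(b)\leq(b-a)/2$ for $a\leq b$,
or more precisely $-(b-a)\leq f(a)-f(b)\leq(b-a)/2$, by induction on terms. Hence
there is no seesaw, and yet Corollary~\ref{real} excludes an adequate ordering. It
remains open to find a criterion for infinite logics that contains both
Theorem~\ref{exists} and Theorem~\ref{finite}.

\end{document}
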